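\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Algrig}{\mathrm{Alg}^{\mathrm{rig}}}
\newcommand{\CAlgrig}{\mathrm{CAlg}^{\mathrm{rig}}}
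\newcommand{\coSpan}{\mathrm{coSpan}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\LAdj}{\mathrm{LAdj}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Catrex}{\mathrm{Cat}_1^{\mathrm{rex}}}
\newcommand{\Catrigbar}{\mathrm{Cat}_2^{\mathrm{rigbar}}}

\title{A Short Proof of the Adjunction between\\ Cospans and Rigid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Neuhauser's theorem that the cospan construction is left adjoint to the functor of rigid commutative algebras, with invertible unit. Everything we need about rigid algebras is obtained by tensoring the multiplication of a rigid algebra with a module on each side. The argument uses no Gray products, lax transformations or duality theory.
\end{abstract}

\section{Introduction}

We write 1-category for $(\infty,1)$-category and 2-category for $(\infty,2)$-category.

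\subsection{Overview}

\subsubsection*{Rigid algebras}

Gaitsgory and Rozenblyum \cite[Chapter 1, \S9]{GR} define rigidity of a stable presentably monoidal category by adjointness conditions on its unit and multiplication. Neuhauser \cite{Neu} studied these conditions in an arbitrary symmetric monoidal 2-category $\cU$.

\begin{definition}
An algebra $A$ in $\cU$ is \emph{rigid} if:
\begin{enumerate}
\item its unit $\eta\colon\one\to A$ is a left adjoint in $\cU$, and
\item its multiplication $\mu\colon A\otimes A\to A$ is a left adjoint in the 2-category of $A$-bimodules.
\end{enumerate}
We write $\Algrig(\cU)\subseteq\Alg(\cU)$ and $\CAlgrig(\cU)\subseteq\CAlg(\cU)$ for the full sub-2-categories on the algebras, and the commutative algebras, that satisfy these conditions.
\end{definition}

\subsubsection*{Cospans and rigid commutative algebras}

A 1-category $\cC$ with finite colimits has a symmetric monoidal 2-category of cospans $\coSpan(\cC)$. The main theorem of \cite{Neu} characterizes it in terms of rigid algebras. The statement involves the category $\Catrigbar$ of \emph{rigid bar compatible} symmetric monoidal 2-categories. Roughly, these are the ones in which relative tensor products of rigid commutative algebras exist and are rigid (Definition \ref{d:rigbar}).

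\begin{alphThm}[Neuhauser; Corollary \ref{c:one-cat} and Theorem \ref{t:main}]\label{t:A}
For every $\cU$, the 2-category $\CAlgrig(\cU)$ is a 1-category. There is an adjunction
\[\coSpan\colon\Catrex\rightleftarrows\Catrigbar\colon\CAlgrig,\]
and its unit $\cC\to\CAlgrig(\coSpan(\cC))$ is an isomorphism.
\end{alphThm}

We derive it from the following statement, whose proof is one computation with a bar construction.

\begin{alphThm}[Proposition \ref{p:key}]\label{t:B}
Let $A$ be a rigid algebra. Whenever $M\otimes_AN$ exists, the canonical map $M\otimes N\to M\otimes_AN$ is a left adjoint. Its naturality squares in $M$ and $N$ satisfy the Beck--Chevalley condition.
\end{alphThm}

The link is that the coprojection into a pushout of commutative algebras factors as
\[C\xrightarrow{\ \eta\otimes C\ }B\otimes C\longrightarrow B\otimes_AC.\]
If $A$ and $B$ are rigid, both factors are left adjoints, compatibly with maps in $C$. This gives cobase change at once. The case $C=A$ says that every map of rigid algebras is a left adjoint, and this has two further consequences. Applied in an auxiliary 2-category, it shows that 2-morphisms of rigid algebras are invertible. Applied in $\coSpan(\cC)$, whose left adjoints are the maps of $\cC$, it identifies the rigid commutative algebras with $\cC$. The two mapping spaces in the adjunction then turn out to be the same subspace of $\Map^\otimes(\cC,\cU)$, so no counit has to be constructed.

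\subsubsection*{Earlier work}

The proof in \cite{Neu} develops adjunctions of symmetric monoidal lax transformations through the Gray product. It then combines Frobenius algebras, duality of bimodules and duality in the lax arrow category to produce module-linear adjoints of algebra maps. Theorem \ref{t:B} replaces this development. We use the definitions of \cite{Neu} but none of its results. Like \cite{Neu}, we quote the standard universal property of cospans (Theorem \ref{t:cospan}). Apart from basic higher category theory, our only other input is the theorem of Riehl and Verity on the walking adjunction.

Several ideas below are not new. Tensoring the multiplication of a rigid algebra with a module goes back to \cite[Chapter 1, \S9]{GR}. The closest precedent for Theorem \ref{t:B} is \cite[Lemma 1.16]{Ram}, where Ramzi passes to 2-categorical presheaves and shows in this way that action maps $A\otimes M\to M$ are left adjoints. We tensor on both sides, which gives base change in the same step, and we stay inside $\cU$. Deducing invertibility of 2-morphisms from adjointness in an auxiliary 2-category is Neuhauser's idea; we replace the lax arrow category used there by a change of enrichment. For cartesian bicategories, the statements about maps and 2-morphisms are due to Walters and Wood \cite{WW}. Finally, Lemmas \ref{l:colim}, \ref{l:contractible} and \ref{l:cospan-rigbar} follow the corresponding arguments in \cite{Neu}.

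\subsection{Organization}

Section \ref{s:squares} organizes left adjoints and Beck--Chevalley squares into a symmetric monoidal 1-category. In Section \ref{s:rigid} we form a bar construction in that category to prove Theorem \ref{t:B}, and apply it to maps of rigid algebras. Section \ref{s:cospans} computes the rigid commutative algebras in cospans, and Section \ref{s:adjunction} proves the adjunction.

\subsection{Notations}\label{s:notations}

We use the following notations and standard facts.
\begin{itemize}
\item $\Catrex$ consists of the small 1-categories with finite colimits and the right exact functors. $\Cat_2^\otimes$ consists of the small symmetric monoidal 2-categories.

\item For a 2-category $\cU$, we write $\cU_1$ for its maximal sub-1-category and $\hom(X,Y)$ for its hom-categories. $\Fun$ is the internal hom of the cartesian product. An adjunction $f\dashv f^R$ has unit $u_f$ and counit $c_f$.

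\item A cocone in $\cU$ is a \emph{2-colimit} if every $\hom(-,Y)$ sends it to a limit of 1-categories. It is then also a colimit in $\cU_1$. Split augmented simplicial objects are 2-colimits.

\item For an operad $\cO$, the 2-category $\Alg_\cO(\cU)$ consists of the symmetric monoidal functors from the envelope of $\cO$ to $\cU$. Thus a functor $\cW\to\Alg_\cO(\cU)$ is an $\cO$-algebra in $\Fun(\cW,\cU)_1$, and $\Alg_\cO(\cU)_1=\Alg_\cO(\cU_1)$. A 2-morphism of associative or commutative algebras is invertible if its underlying 2-morphism is, since its components are tensor powers of the latter.

\item A \emph{subcategory} is a monomorphism of 1-categories. If $\cV\subseteq\cV'$ is a symmetric monoidal subcategory, then $\Alg_\cO(\cV)$ is a subcategory of $\Alg_\cO(\cV')$. It consists of the algebras whose operations lie in $\cV$, and the maps between them whose underlying maps lie in $\cV$. It suffices to check generating operations: the unit and multiplication of an algebra, and the two actions on a bimodule.

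\item We give $\cC\in\Catrex$ the cocartesian monoidal structure, so that $\CAlg(\cC)\simeq\cC$. For a symmetric monoidal 1-category $\cV$, coproducts in $\CAlg(\cV)$ are tensor products, and applying $\CAlg$ gives an isomorphism
\begin{equation}\label{e:cocartesian}
\Map^\otimes(\cC,\cV)\simeq\Map^\sqcup(\cC,\CAlg(\cV))
\end{equation}
onto the space of functors preserving finite coproducts. Its inverse is composition with the forgetful functor. See \cite[2.4.3.10, 2.4.3.18, 3.2.4.7]{HA}.
\end{itemize}

\section{Adjointable squares}\label{s:squares}

In this section we set up a 1-category in which the rigidity condition on $\mu$ becomes an ordinary bimodule structure. Fix $\cU\in\Cat_2^\otimes$.

\begin{definition}
A commuting square
\[\begin{tikzcd}
X\ar[r,"f"]\ar[d,"g"']&Y\ar[d,"h"]\\
X'\ar[r,"f'"']&Y'
\end{tikzcd}\]
is \emph{adjointable} if $f$ and $f'$ have right adjoints and the Beck--Chevalley map
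$gf^R\Rightarrow f'^Rf'gf^R\simeq f'^Rhff^R\Rightarrow f'^Rh$
is invertible.
\end{definition}

The next two lemmas are well known; compare \cite[\S4]{Hau}.

\begin{lemma}\label{l:square}
The square is adjointable if and only if $(f,f')\colon g\to h$ is a left adjoint in $\Fun(\Delta^1,\cU)$. In particular, adjointable squares compose horizontally.
\end{lemma}

\begin{proof}
The hom-categories of $\Fun(\Delta^1,\cU)$ are pullbacks of hom-categories of $\cU$. Hence a compatible pair of 2-morphisms lifts to a 2-morphism, and the lift is invertible if the pair is.

If the square is adjointable, the Beck--Chevalley isomorphism makes $(f^R,f'^R)$ a morphism $h\to g$. The zigzag identities show that the two units are compatible, as are the two counits. Their lifts have invertible zigzag composites, which suffices for an adjunction.

Conversely, a right adjoint of $(f,f')$ has components $f^R$ and $f'^R$, together with an isomorphism $gf^R\simeq f'^Rh$. Compatibility of the units says that this isomorphism is the Beck--Chevalley map.
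\end{proof}

Let $\Delta^1\to\Adj$ be the left adjoint in the walking adjunction. Riehl and Verity \cite{RV} prove that, for every 2-category $\cW$, the restriction $\Map(\Adj,\cW)\to\Map(\Delta^1,\cW)$ is the inclusion of the components consisting of left adjoints (see also \cite[Remark 3.4.4]{Ste}). Define
\[\LAdj(\cU):=\Fun(\Adj,\cU)_1,\]
with the pointwise tensor product. The assignment $X\mapsto\id_X$ is a symmetric monoidal functor $\cU_1\to\LAdj(\cU)$.

\begin{lemma}\label{l:ladj}
$\LAdj(\cU)$ is the symmetric monoidal subcategory of $\Fun(\Delta^1,\cU_1)$ whose objects are the left adjoints and whose morphisms $f\to f'$ are the adjointable squares.
\end{lemma}

\begin{proof}
Apply the theorem of Riehl and Verity to $\cW=\Fun(\Delta^n,\cU)$. Letting $n$ vary shows that restriction is a monomorphism. The case $n=0$ identifies the objects, and the case $n=1$ identifies the morphisms by Lemma \ref{l:square}.
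\end{proof}

For an algebra $A$, the bimodule map $\mu\colon A\otimes A\to A$ is an $\id_A$-bimodule in $\Fun(\Delta^1,\cU_1)$.

\begin{lemma}\label{l:criterion}
The following are equivalent:
\begin{enumerate}
\item $\mu$ is a left adjoint in the 2-category of $A$-bimodules.
\item $\mu$ is an $\id_A$-bimodule in the subcategory $\LAdj(\cU)$.
\item The associativity square
\begin{equation}\label{e:assoc}
\begin{tikzcd}
A\otimes A\otimes A\ar[r,"A\otimes\mu"]\ar[d,"\mu\otimes A"']&A\otimes A\ar[d,"\mu"]\\
A\otimes A\ar[r,"\mu"']&A
\end{tikzcd}
\end{equation}
and its reflection in the diagonal are adjointable.
\end{enumerate}
\end{lemma}

\begin{proof}
A functor from $\Adj$ to $A$-bimodules is an $\id_A$-bimodule in $\Fun(\Adj,\cU)_1$, so (1) and (2) are equivalent. The squares in (3) are the action maps $\id_A\otimes\mu\to\mu$ and $\mu\otimes\id_A\to\mu$, so (2) and (3) are equivalent by Lemma \ref{l:ladj}.
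\end{proof}

\begin{lemma}\label{l:colim}
Let $I$ be a 1-category and $D\to D'$ a map in $\Fun(I,\LAdj(\cU))$. Suppose that the source and target diagrams of $D$ and of $D'$ have 2-colimits in $\cU$. Then the induced square of 2-colimits is adjointable.
\end{lemma}

\begin{proof}
We have $\Fun(I,\LAdj(\cU))\simeq\LAdj(\Fun(I,\cU))$, so $D\to D'$ is an adjointable square in $\Fun(I,\cU)$. It lies in the full sub-2-category of diagrams admitting a 2-colimit. By the Yoneda lemma the 2-colimit is a 2-functor on this sub-2-category, and 2-functors preserve adjointable squares.
\end{proof}

\section{Rigid algebras}\label{s:rigid}

We now prove Theorem \ref{t:B} and draw its consequences for maps of rigid algebras. Nothing in this section requires commutativity, or any assumption on $\cU$.

\subsection{Relative tensor products}

A right $A$-module $M$ and a left $A$-module $N$ have a bar complex $\Br_A(M,N)$, with $n$-simplices $M\otimes A^{\otimes n}\otimes N$ \cite[4.4.2.7]{HA}. When its 2-colimit exists, we denote it by $M\otimes_AN$, and we write
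\[q_{M,N}\colon M\otimes N\to M\otimes_AN\]
for the map from the $0$-simplices. The augmentations $\Br_A(M,A)\to M$ and $\Br_A(A,N)\to N$ are split in $\cU_1$. In particular, $M\otimes_AA\simeq M$ always exists, and $q_{M,A}$ is the action on $M$.

\begin{proposition}\label{p:key}
Let $A$ be a rigid algebra, $M\to M'$ a map of right $A$-modules, and $N\to N'$ a map of left $A$-modules. If $M\otimes_AN$ and $M'\otimes_AN'$ exist, then the following square is adjointable:
\[\begin{tikzcd}[column sep=large]
M\otimes N\ar[r,"q_{M,N}"]\ar[d]&M\otimes_AN\ar[d]\\
M'\otimes N'\ar[r,"q_{M',N'}"']&M'\otimes_AN'.
\end{tikzcd}\]
\end{proposition}

\begin{proof}
In any symmetric monoidal 1-category, a right module $M$, a bimodule $K$ and a left module $N$ give a bisimplicial object
\[\Br_A(M,K,N):=\Br_A(\Br_A(M,K),N),\]
with terms $M\otimes A^{\otimes m}\otimes K\otimes A^{\otimes n}\otimes N$. By Lemma \ref{l:criterion}, we may form this object in $\LAdj(\cU)$ from $\id_M$, $\mu$ and $\id_N$. The result is functorial in $M$ and $N$, and its underlying arrow is
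\[\Br_A(M,A\otimes A,N)\longrightarrow\Br_A(M,A,N).\]
By Lemma \ref{l:colim}, it suffices to show that the 2-colimit of this arrow is $q_{M,N}$, naturally in $M$ and $N$.

We take the 2-colimit over $m$ first. The augmented simplicial right modules
\[\Br_A(M,A\otimes A)\simeq\Br_A(M,A)\otimes A\to M\otimes A,\qquad\Br_A(M,A)\to M\]
are split in $\cU_1$, so they are 2-colimits after tensoring with $A^{\otimes n}\otimes N$. On their augmentations, $\mu$ induces the action $M\otimes A\to M$. We are left with the map that this action induces on bar complexes,
\[\Br_A(M\otimes A,N)\longrightarrow\Br_A(M,N).\]
Its source $M\otimes\Br_A(A,N)$ is split with 2-colimit $M\otimes N$, and its target has 2-colimit $M\otimes_AN$.

It remains to identify the map between these 2-colimits. On $0$-simplices, the augmentation of the source and the displayed map are the two actions $M\otimes A\otimes N\to M\otimes N$. Both have $M\otimes\eta\otimes N$ as a section, so the map is $q_{M,N}$. Each of these identifications is natural in $M$ and $N$.
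\end{proof}

\subsection{Maps between rigid algebras}

\begin{corollary}\label{c:maps}
Every algebra map $f\colon A\to B$ between rigid algebras is a left adjoint in $\cU$.
\end{corollary}

\begin{proof}
Regard $B$ as a right $A$-module through $f$. Then $f$ is the composite
\[A\xrightarrow{\ \eta_B\otimes A\ }B\otimes A\xrightarrow{\ q_{B,A}\ }B.\]
The first map is a left adjoint because $B$ is rigid, and the second by Proposition \ref{p:key}.
\end{proof}

\begin{corollary}\label{c:one-cat}
$\Algrig(\cU)$ and $\CAlgrig(\cU)$ are 1-categories. In particular, $\CAlgrig(\cU)$ is a full subcategory of $\CAlg(\cU_1)$.
\end{corollary}

\begin{proof}
Let $\alpha\colon f\Rightarrow g$ be a 2-morphism of algebra maps between rigid algebras $A$ and $B$. For both claims it suffices to show that $\alpha$ is invertible in $\cU$.

For a 2-category $\cW$, let $\cW^\to$ be obtained by applying $\Fun(\Delta^1,-)$ to its hom-categories. Its 1-morphisms are the 2-morphisms of $\cW$. This change of enrichment preserves products, and constant arrows give a natural functor $\cW\to\cW^\to$. Hence $\cU\to\cU^\to$ is symmetric monoidal, and the images of $A$ and $B$ in $\cU^\to$ are rigid.

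Preservation of products also gives a symmetric monoidal functor $\Fun(\cW,\cU)\to\Fun(\cW^\to,\cU^\to)$, adjoint to
\[\Fun(\cW,\cU)\times\cW^\to\longrightarrow(\Fun(\cW,\cU)\times\cW)^\to\longrightarrow\cU^\to.\]
Taking $\cW=\Alg(\cU)$ and applying this functor to the tautological algebra, we get a functor $\Alg(\cU)^\to\to\Alg(\cU^\to)$. It turns $\alpha$ into an algebra map $A\to B$ in $\cU^\to$. By Corollary \ref{c:maps}, $\alpha$ is a left adjoint in $\cU^\to$.

Such an adjunction provides adjunctions $f\dashv f^R$ and $g\dashv g^R$ in $\cU$, and a 2-morphism $\beta\colon f^R\Rightarrow g^R$ with
\[(\beta*\alpha)\circ u_f\simeq u_g,\qquad c_g\circ(\alpha*\beta)\simeq c_f,\]
where $*$ is horizontal composition. Let $\gamma$ be the composite
\[g\overset{gu_f}{\Longrightarrow}gf^Rf\overset{g\beta f}{\Longrightarrow}gg^Rf\overset{c_gf}{\Longrightarrow}f.\]
The two relations and the interchange law give $\alpha\circ\gamma\simeq c_gg\circ gu_g\simeq\id_g$ and $\gamma\circ\alpha\simeq c_ff\circ fu_f\simeq\id_f$.
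\end{proof}

\begin{remark}
Although we will not need it, we can also recover Neuhauser's description of $f^R$ as the transpose of $f$. For a rigid algebra $A$, put $\epsilon=\eta^R$, $\delta=\mu^R$, $\mathrm{ev}=\epsilon\mu$ and $\mathrm{coev}=\delta\eta$. By \eqref{e:assoc},
\[(\mathrm{ev}\otimes A)(A\otimes\mathrm{coev})\simeq(\epsilon\otimes A)\delta\circ\mu(A\otimes\eta)\simeq\id_A,\]
since $(\epsilon\otimes A)\delta$ is right adjoint to $\mu(\eta\otimes A)\simeq\id_A$. The other zigzag identity is symmetric, so $A$ is self-dual. Now let $\rho=q_{B,A}\simeq\mu_B(B\otimes f)$. Proposition \ref{p:key}, for the right module map $\rho\colon B\otimes A\to B$ and $N=N'=A$, gives $\rho^R\rho\simeq(\rho\otimes A)(B\otimes\delta_A)$. Precomposing with $B\otimes\eta_A$ gives $\rho^R\simeq(\rho\otimes A)(B\otimes\mathrm{coev}_A)$. Therefore
\[f^R\simeq(\epsilon_B\otimes A)\rho^R\simeq(\mathrm{ev}_B\otimes A)(B\otimes f\otimes A)(B\otimes\mathrm{coev}_A),\]
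which is the transpose of $f$.
\end{remark}

\section{Cospans}\label{s:cospans}

Fix $\cC\in\Catrex$. We recall the 2-category of cospans from \cite{GR,Mac,Ste}, and then determine its rigid commutative algebras.

The objects of $\coSpan(\cC)$ are those of $\cC$. A morphism from $X$ to $Y$ is a cospan $X\to Z\leftarrow Y$, and $\hom(X,Y)\simeq\cC_{X\sqcup Y/}$. Composition is by pushout, and the tensor product is $\sqcup$. There is a symmetric monoidal functor, natural in $\cC$,
\[i\colon\cC\to\coSpan(\cC),\qquad(X\to Y)\longmapsto(X\to Y=Y).\]

A functor from $\cC$ to a 2-category satisfies \emph{cobase change} if it sends all pushout squares to adjointable squares. It then sends every map to a left adjoint.

\begin{theorem}[{\cite[Corollary 1.2.2]{Ste}, \cite[Theorem 4.4.6]{Mac}}]\label{t:cospan}
For $\cU\in\Cat_2^\otimes$, restriction along $i$ identifies $\Map^\otimes(\coSpan(\cC),\cU)$ with the subspace of $\Map^\otimes(\cC,\cU)$ on the functors satisfying cobase change. In particular, $i$ satisfies cobase change.
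\end{theorem}

For ordinary categories, the following description of left adjoints is classical \cite{CKS}.

\begin{lemma}\label{l:cospan-adjoints}
The functor $i$ identifies $\cC$ with the subcategory of $\coSpan(\cC)_1$ consisting of all objects and all left adjoints.
\end{lemma}

\begin{proof}
On mapping spaces, $i$ is the inclusion of the cospans $X\to Z\leftarrow Y$ with $Y\to Z$ invertible. These are left adjoints by Theorem \ref{t:cospan}. Conversely, if $X\to Z\leftarrow Y$ is a left adjoint, then composing with it is a left adjoint functor
\[\cC_{X/}\simeq\hom(\emptyset,X)\longrightarrow\hom(\emptyset,Y)\simeq\cC_{Y/}.\]
This functor sends the initial object $\id_X$ to $Y\to Z$, which is therefore initial, that is, invertible. As all isomorphisms are left adjoints, $i$ is also an isomorphism on cores, so it is a monomorphism.
\end{proof}

\begin{proposition}\label{p:unit}
The functor $\cC\simeq\CAlg(\cC)\to\CAlg(\coSpan(\cC)_1)$ induced by $i$ is an isomorphism onto the rigid commutative algebras. It thus defines a natural isomorphism
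\[u\colon\cC\xrightarrow{\ \sim\ }\CAlgrig(\coSpan(\cC)).\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:cospan-adjoints} and Corollary \ref{c:one-cat}, we are comparing two subcategories of $\CAlg(\coSpan(\cC)_1)$, the second of which is full.

Let $A\in\CAlg(\cC)$, so that $\mu$ is the fold map. The square \eqref{e:assoc} is a pushout in $\cC$. Indeed, for $S=\Map(A,Z)$, the pullback of the two maps $S^2\to S^3$ given by $(x,y)\mapsto(x,x,y)$ and $(x,y)\mapsto(x,y,y)$ is the diagonal copy of $S$. Since $i$ satisfies cobase change, $i(A)$ is rigid by Lemma \ref{l:criterion}.

Conversely, the unit and multiplication of a rigid commutative algebra are left adjoints, and so is every map between two such algebras, by Corollary \ref{c:maps}. All of these maps lie in $\cC$ by Lemma \ref{l:cospan-adjoints}. Hence $\CAlgrig(\coSpan(\cC))\subseteq\CAlg(\cC)$.
\end{proof}

\begin{lemma}\label{l:contractible}
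The functor $i$ sends colimits indexed by weakly contractible categories to 2-colimits.
\end{lemma}

\begin{proof}
Fix $Y$. Restriction along $\emptyset\to X$ gives a functor $\hom(X,Y)\to\hom(\emptyset,Y)$, natural in $X\in\cC^\op$. It is the left fibration $\cC_{X\sqcup Y/}\to\cC_{Y/}$. Composing with the cospan $Z=Z\leftarrow Y$ identifies $\Map_\cC(X,Z)$ with its fiber over $Y\to Z$, naturally in $X$.

Limits of left fibrations over a fixed base are computed fiberwise. So $X\mapsto\hom(X,Y)$ sends colimits in $\cC$ to limits in the category of 1-categories over $\cC_{Y/}$. Forgetting the map to $\cC_{Y/}$ preserves weakly contractible limits.
\end{proof}

\section{The adjunction}\label{s:adjunction}

It remains to restrict the two functors so that their sources and targets match, and to compare mapping spaces.

\subsection{Rigid bar compatibility}

Let $B\leftarrow A\to C$ be commutative algebras in $\cU$. We call $B$ and $C$ \emph{bar compatible} over $A$ if the 2-colimit $B\otimes_AC$ exists and is preserved by $X\otimes(-)\otimes Y$ for all $X,Y\in\cU$.

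In a 1-category with finite coproducts, a colimit of the bar complex $[n]\mapsto B\sqcup A^{\sqcup n}\sqcup C$ is the same as a pushout $B\sqcup_AC$. To see this, note that $\Map(-,Z)$ turns the bar complex into the cobar construction, whose totalization is the pullback of $\Map(B,Z)$ and $\Map(C,Z)$ over $\Map(A,Z)$. In $\CAlg(\cU_1)$, this bar complex lifts $\Br_A(B,C)$.

\begin{lemma}\label{l:pushout}
If $B$ and $C$ are bar compatible over $A$, then their bar complex has a colimit in $\CAlg(\cU_1)$, and the forgetful functor preserves it. Thus the pushout $B\sqcup_AC$ exists, with underlying object $B\otimes_AC$.
\end{lemma}

\begin{proof}
This is Lurie's argument for \cite[3.2.3.1]{HA}, applied to a single diagram. Write $R_\bullet$ for the bar complex and $R=B\otimes_AC$. For every $k\geq0$, the object $R^{\otimes k}$ is the colimit of $R_\bullet^{\otimes k}$. Indeed, $\mathbf\Delta^\op$ is sifted, so we may take the colimit in one tensor factor at a time, and bar compatibility applies to each.

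Regard commutative algebras as the sections of the cocartesian fibration $\cU_1^\otimes\to\mathrm{Fin}_*$ that preserve inert maps. The value of $R_\bullet$ at $\langle n\rangle$ has colimit $(R,\dots,R)$ in its fiber. By the previous paragraph, every transport functor preserves this colimit. Under these two conditions, a diagram of sections has a colimit, which is computed fiberwise \cite[Tag 06AR]{Ker}. The colimit section preserves inert maps, since each $R_m$ does and transport preserves the fiberwise colimits. It is therefore a colimit in $\CAlg(\cU_1)$.
\end{proof}

\begin{definition}[\cite{Neu}]\label{d:rigbar}
We call $\cU\in\Cat_2^\otimes$ \emph{rigid bar compatible} if, for all $B\leftarrow A\to C$ in $\CAlgrig(\cU)$:
\begin{enumerate}
\item $B$ and $C$ are bar compatible over $A$, and
\item the commutative algebra $B\otimes_AC$ of Lemma \ref{l:pushout} is rigid.
\end{enumerate}
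A symmetric monoidal functor $F$ between two such 2-categories is \emph{rigid bar compatible} if all the resulting maps $FB\otimes_{FA}FC\to F(B\otimes_AC)$ are invertible. These objects and functors form the subcategory $\Catrigbar\subseteq\Cat_2^\otimes$.
\end{definition}

\begin{lemma}\label{l:rex}
Let $\cU,\cW\in\Catrigbar$.
\begin{enumerate}
\item $\CAlgrig(\cU)$ is closed under finite colimits in $\CAlg(\cU_1)$, and these colimits exist.
\item A symmetric monoidal functor $F\colon\cW\to\cU$ is rigid bar compatible if and only if $\CAlgrig(F)$ is right exact.
\item The forgetful functor $\CAlgrig(\cU)\to\cU$ satisfies cobase change.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial algebra $\one$ is rigid and is preserved by $F$. By Lemma \ref{l:pushout}, pushouts of rigid commutative algebras are their relative tensor products. This gives (1). It also gives (2), because the forgetful functor is conservative.

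For (3), take maps $A\to B$ and $g\colon A\to C$ in $\CAlgrig(\cU)$. Their pushout square is the naturality square, at $g$, of the coprojection $D\to B\sqcup_AD$ for $D$ under $A$. By Lemma \ref{l:pushout}, its image in $\cU$ is the outer rectangle of
\[\begin{tikzcd}[column sep=large]
A\ar[r,"\eta_B\otimes A"]\ar[d,"g"']&B\otimes A\ar[r,"q_{B,A}"]\ar[d,"B\otimes g"]&B\otimes_AA\ar[d]\\
C\ar[r,"\eta_B\otimes C"']&B\otimes C\ar[r,"q_{B,C}"']&B\otimes_AC.
\end{tikzcd}\]
The left square is adjointable, since it is the tensor product in $\LAdj(\cU)$ of the object $\eta_B$ with the morphism $\id_A\to\id_C$ given by $g$. The right square is adjointable by Proposition \ref{p:key}. Hence so is the rectangle.
\end{proof}

\begin{lemma}\label{l:cospan-rigbar}
The functor $\coSpan\colon\Catrex\to\Cat_2^\otimes$ lands in $\Catrigbar$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:unit}, any span of rigid commutative algebras in $\coSpan(\cC)$ is the image under $u$ of a span $B\leftarrow A\to C$ in $\cC$. Its bar complex is therefore $i(R_\bullet)$, where $R_\bullet$ is the bar complex in $\cC$. Let $P=B\sqcup_AC$ be the colimit of $R_\bullet$.

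Since $\mathbf\Delta^\op$ is weakly contractible, $X\sqcup R_\bullet\sqcup Y$ has colimit $X\sqcup P\sqcup Y$ for all $X$ and $Y$. By Lemma \ref{l:contractible}, $i$ sends these colimits to 2-colimits. This proves bar compatibility. It also shows that the algebra map $uB\otimes_{uA}uC\to uP$ is invertible, so its source is rigid.

For a right exact functor $\varphi$, the natural isomorphism $u$ identifies $\CAlgrig(\coSpan(\varphi))$ with $\varphi$. So $\coSpan(\varphi)$ is rigid bar compatible by Lemma \ref{l:rex}(2).
\end{proof}

\subsection{The adjunction}

By Lemmas \ref{l:rex} and \ref{l:cospan-rigbar}, we have functors
\[\coSpan\colon\Catrex\rightleftarrows\Catrigbar\colon\CAlgrig.\]

\begin{theorem}\label{t:main}
The natural isomorphism $u$ is the unit of an adjunction $\coSpan\dashv\CAlgrig$. That is, for $\cC\in\Catrex$ and $\cU\in\Catrigbar$, the map
\[\Map^{\mathrm{rigbar}}(\coSpan(\cC),\cU)\longrightarrow\Map^{\mathrm{rex}}(\cC,\CAlgrig(\cU)),\qquad F\longmapsto\CAlgrig(F)\circ u,\]
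is an isomorphism.
\end{theorem}

\begin{proof}
Both sides are subspaces of
\[\Map^\otimes(\cC,\cU)\simeq\Map^\sqcup(\cC,\CAlg(\cU_1)),\]
where the isomorphism is \eqref{e:cocartesian}. For the left side this is Theorem \ref{t:cospan}, and for the right side it follows from Corollary \ref{c:one-cat} and Lemma \ref{l:rex}(1). By the definition of $u$, the map in question commutes with the two inclusions. So it is a monomorphism, and we only need to show that it is surjective on components.

Let $G\colon\cC\to\CAlgrig(\cU)$ be right exact. By Lemma \ref{l:rex}(3), the corresponding symmetric monoidal functor $\cC\to\cU$ satisfies cobase change. It therefore extends to a symmetric monoidal functor $F\colon\coSpan(\cC)\to\cU$, and $\CAlgrig(F)\circ u\simeq G$. As $u$ is invertible, $\CAlgrig(F)$ is right exact. Hence $F$ is rigid bar compatible by Lemma \ref{l:rex}(2).
\end{proof}

\end{document}
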